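\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=3cm,top=3cm,right=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\vol}{\operatorname{vol}}

\title[Clique colourings of ball graphs and random geometric graphs]{Clique colourings of ball graphs, and a sharp threshold for random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{clique chromatic number, disk graphs, ball graphs, random geometric graphs, sharp threshold}
\subjclass{05C15, 05C62, 05C80}

\begin{document}

\begin{abstract}
The \emph{clique chromatic number} $\chi_c$ of a graph is the fewest colours with which its vertices can be coloured so that every maximal clique with at least two vertices receives at least two colours.

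We first prove that $\chi_c\le 2\cdot 270^d$ for the intersection graph of any finite family of balls in $\R^d$, with no restriction on the radii. We then answer a question of McDiarmid, Mitsche and Pra\l{}at by showing that the clique chromatic number of the planar random geometric graph returns to $2$ at a sharp threshold $r\sim\rho\sqrt{\log n}$. The constant $\rho$ is given by an extremal problem about areas. More generally, in each dimension and for each $k\ge3$, we find the range of $r$ in which $\chi_c\ge k$ with high probability.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

We begin with the terminology and the earlier work, and then state our results, first for deterministic graphs and then for random ones.

Throughout, a \emph{maximal clique} is an inclusion-maximal clique with at least two vertices. A \emph{clique colouring} of a graph $G$ assigns colours to the vertices so that no maximal clique is monochromatic, and the \emph{clique chromatic number} $\chi_c(G)$ is the fewest colours for which this can be done. For triangle-free graphs it is the ordinary chromatic number.

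Three colours suffice for planar graphs~\cite{MS} and for co-comparability graphs~\cite{DKT}. On the other hand, $\chi_c$ is unbounded on line graphs~\cite{BGGPS}, on perfect graphs~\cite{CPTT}, and on intersection graphs of segments in the plane~\cite{Pawlik}. Its largest value on $n$ vertices has order $\sqrt{n/\log n}$~\cite{JMRS}.

A \emph{ball graph} in $\R^d$ has a closed Euclidean ball of positive radius for each vertex, and two vertices are adjacent when their balls meet. For $d=2$ these are the \emph{disk graphs}, a class which contains all planar graphs. When the radii are all equal we speak of a \emph{geometric graph}. Equivalently, the vertices are points, and two are adjacent when their distance is at most some threshold $r$.

Let $\chi_c^{\max}(\R^d)$ be the largest clique chromatic number of a geometric graph in $\R^d$. McDiarmid, Mitsche and Pra\l{}at~\cite{MMP} proved that this is finite, and that $3\le\chi_c^{\max}(\R^2)\le9$. Fox, Pach and Suk~\cite{FPS} then showed that $\chi_c^{\max}(\R^d)\le 2^{O(d)}$. Our first theorem says that equality of the radii is not needed.

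\begin{theorem}\label{thm.balls}
Every ball graph $G$ in $\R^d$ satisfies $\chi_c(G)\le 2\cdot 270^d$. In particular, disk graphs have bounded clique chromatic number.
\end{theorem}

For equal radii one can split the vertices into boundedly many classes, each inducing a disjoint union of cliques, and spend two colours on each class~\cite{MMP}. Such a partition is called a \emph{subcolouring}. Marin and Watrigant~\cite{MW} showed that an $n$-vertex disk graph has a subcolouring with $O(\log^3 n)$ classes, and the resulting bound on $\chi_c$ is the best earlier one that we know for disk graphs. This route cannot give a constant, even when $d=1$: if a family of intervals needs $k$ classes, then two disjoint copies of it inside one long interval need $k+1$. We therefore use a subcolouring for only some of the balls. We colour the others so that each monochromatic clique is extended by a larger ball.

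In the Poincar\'e model of hyperbolic space, hyperbolic balls are Euclidean balls. Hence we have the following consequence, in which the bound does not depend on the threshold.

\begin{corollary}
Take finitely many points in $d$-dimensional hyperbolic space and any $r>0$, and join two points when their distance is at most $r$. The resulting graph has $\chi_c\le 2\cdot270^d$.
\end{corollary}

We turn to the \emph{random geometric graph} $G\in\cG_d(n,r)$, see~\cite{Penrose}. Its vertices are $n$ independent uniform points in a $d$-dimensional cube of volume $n$, and its threshold is $r=r(n)$. We write \emph{whp} for `with probability tending to $1$ as $n\to\infty$', and logarithms are natural.

For $d=2$, it was shown in~\cite{MMP} that whp $\chi_c(G)\ge3$ when $nr^8\to\infty$ and $r\le0.46\sqrt{\log n}$, and that whp $\chi_c(G)=2$ when $r\ge9.27\sqrt{\log n}$. That paper asks whether a single constant separates the two kinds of behaviour. The property $\chi_c\ge3$ is monotone neither in $r$ nor in the point set, so threshold theorems for monotone properties, such as that of~\cite{GRK}, do not apply. Nevertheless the answer is yes.

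\begin{theorem}\label{thm.plane}
There is a constant $\rho$, with $0.478<\rho<1.192$, such that for each $\eps>0$ and $G\in\cG_2(n,r)$:
\begin{enumerate}
\item if $nr^8\to\infty$ and $r\le(\rho-\eps)\sqrt{\log n}$ then $\chi_c(G)\ge3$ whp,
\item if $r\ge(\rho+\eps)\sqrt{\log n}$ then $\chi_c(G)=2$ whp.
\end{enumerate}
\end{theorem}

This is a special case of a result for all dimensions and all numbers of colours. To state it we need some notation. Let $B(x,s)$ be the closed ball with centre $x$ and radius $s$. For a finite set $P\subset\R^d$, let $G(P)$ be the geometric graph on $P$ with threshold $1$. For a clique $K$ of $G(P)$ put
\[ K^*=\bigcap_{x\in K}B(x,1). \]
Thus $K$ is maximal exactly when $P\cap K^*=K$.

A \emph{$k$-obstruction} is a family $\cF$ of maximal cliques of some graph $G(P)$ such that every colouring with $k-1$ colours makes a member of $\cF$ monochromatic. We write
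\[ V(\cF)=\bigcup_{K\in\cF}K \qquad\text{and}\qquad U(\cF)=\bigcup_{K\in\cF}K^*. \]
The members of $\cF$ stay maximal as long as no further point falls in $U(\cF)$. For $0\le j\le d$ let $H_j=[0,\infty)^j\times\R^{d-j}$, which is how a cube looks near a face of codimension $j$. For $3\le k\le\chi_c^{\max}(\R^d)$ define
\begin{align*}
a_j(k,d)&=\inf\big\{\vol(U(\cF)\cap H_j):\ \cF\text{ is a $k$-obstruction and }V(\cF)\subset H_j\big\},\\
\rho(k,d)&=\max_{0\le j<d}\left(\frac{1-j/d}{a_j(k,d)}\right)^{1/d}.
\end{align*}
Each $a_j(k,d)$ is finite, and is positive by Lemma~\ref{lem.fat} below. Finally, let $m(k,d)$ be the fewest vertices in a geometric graph in $\R^d$ with $\chi_c\ge k$.

\begin{theorem}\label{thm.general}
Fix $d\ge2$, an integer $k$ with $3\le k\le\chi_c^{\max}(\R^d)$, and $\eps>0$. Put $m=m(k,d)$ and $\rho=\rho(k,d)$. For $G\in\cG_d(n,r)$:
\begin{enumerate}
\item if $nr^{d(m-1)}\to0$ then $\chi_c(G)<k$ whp,
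\item if $nr^{d(m-1)}\to\infty$ and $r\le(\rho-\eps)(\log n)^{1/d}$ then $\chi_c(G)\ge k$ whp,
\item if $r\ge(\rho+\eps)(\log n)^{1/d}$ then $\chi_c(G)<k$ whp.
\end{enumerate}
Moreover, in the plane $\rho(k,2)=a_0(k,2)^{-1/2}$.
\end{theorem}

As $k$ increases, $m(k,d)$ does not decrease and $\rho(k,d)$ does not increase. So, away from finitely many thresholds, $\chi_c(G)$ whp takes a single value. As $r$ grows, this value climbs to $\chi_c^{\max}(\R^d)$ and then descends to $2$.

Parts (1) and (2) follow the approach of~\cite{MMP}, where a regular pentagon is placed in an otherwise empty region. The new work is in Part (3). An obstruction may have arbitrarily many points, so we cannot sum over obstructions, and it is not clear in advance that $U(\cF)$ contains any sizeable empty region. We prove that, for a \emph{minimal} obstruction, almost all of $U(\cF)$ is covered locally by empty cells of one fixed grid.

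\section{Deterministic results}\label{sec.det}

We first prove Theorem~\ref{thm.balls}. The rest of the section establishes the facts about obstructions that are needed for the random results.

We use the usual volume bound: a ball of radius $s$ in $\R^d$ contains at most $(1+2s/t)^d$ points with pairwise distances greater than $t$. Consequently it can be covered by at most that many balls of radius $t$.

Let $G$ be a ball graph in which vertex $v$ has the ball $B_v=B(z_v,r_v)$. Call $v$ \emph{covered} if $z_v\in B_w$ for some $w$ with $r_w\ge2r_v$, and \emph{exposed} otherwise.

\begin{lemma}\label{lem.covered}
The covered vertices can be coloured with $2\cdot17^d$ colours so that no maximal clique of $G$ consisting of covered vertices is monochromatic.
\end{lemma}

\begin{proof}
For each covered $v$, choose one vertex $w$ as in the definition and call it the \emph{parent} of $v$. Put $y_v=2(z_w-z_v)/r_w$, so that $|y_v|\le2$. The homothety with centre $z_v\in B_w$ and ratio $2r_v/r_w\le1$ maps $B_w$ into itself. Hence
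\begin{equation}\label{eq.inner}
B(z_v+r_vy_v,\,2r_v)\subseteq B_w.
\end{equation}
Radii increase on passing to a parent, so from $v$ we reach an exposed vertex after some number $h(v)$ of such steps. Cover $B(0,2)$ by at most $17^d$ balls of radius $\frac14$. The colour of $v$ consists of one of these balls which contains $y_v$, together with the parity of $h(v)$. The parent of $v$ is either exposed or has the opposite parity, so it never has the colour of $v$.

Let $K$ be a monochromatic clique of covered vertices. There is a point $y$ with $|y_u-y|\le\frac14$ for all $u\in K$. Choose $v\in K$ to minimise $\langle y,z_v\rangle+\frac34r_v$. For each $u\in K$ we have $|z_v-z_u|\le r_v+r_u$, and so
\[
\langle y_v,z_v-z_u\rangle\le\langle y,z_v-z_u\rangle+\tfrac14(r_v+r_u)
\le\tfrac34(r_u-r_v)+\tfrac14(r_v+r_u)=r_u-\tfrac12r_v .
\]
Therefore
\[
|z_v+r_vy_v-z_u|^2\le(r_v+r_u)^2+2r_v\big(r_u-\tfrac12r_v\big)+4r_v^2=(2r_v+r_u)^2 .
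\]
By~\eqref{eq.inner}, the ball of the parent of $v$ meets $B_u$ for every $u\in K$. This parent is not in $K$, so $K$ is not maximal.
\end{proof}

\begin{lemma}\label{lem.exposed}
The exposed vertices can be partitioned into at most $31^d+221^d+1$ classes, each inducing a disjoint union of cliques.
\end{lemma}

\begin{proof}
We group the exposed vertices into \emph{clusters}. While some remain ungrouped, take one of them, $v$, with the smallest radius. Form a cluster with \emph{leader} $v$ from all ungrouped exposed vertices $u$ with $|z_u-z_v|\le r_v$. For each such $u$ we have $z_v\in B_u$, so the cluster is a clique. Since $v$ is exposed, we also have
\[ r_v\le r_u<2r_v \qquad\text{and hence}\qquad B_u\subseteq B(z_v,3r_v). \]
Note too that distinct leaders $v,w$ satisfy $|z_v-z_w|>\min\{r_v,r_w\}$.

We claim that a cluster has edges to at most $31^d+221^d$ later clusters. The lemma then follows by assigning clusters to classes greedily in reverse order.

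Normalise so that the leader of the given cluster has centre $0$ and radius $1$. From each later cluster joined to it, select a vertex $u$ whose ball meets $B(0,3)$. Then $|z_u|\le r_u+3$. The leader of $u$ has its centre within distance $r_u$ of $z_u$, and its radius is at least $1$ and greater than $r_u/2$.

The selected vertices with $r_u\le6$ have leaders centred in $B(0,15)$, at pairwise distances greater than $1$. So there are at most $31^d$ of them.

For a selected vertex with $r_u>6$, put $x_u=z_u/r_u$. Then $|x_u|\le1+3/r_u<\frac32$. Split these vertices into at most $13^d$ groups, so that within each group the points $x_u$ are at pairwise distances at most $\frac12$. Let $u$ have the smallest radius in its group, and let $w$ be any member of the group. Then
\[
|z_w-z_u|\le(r_w-r_u)|x_w|+r_u|x_w-x_u|\le(r_w-r_u+3)+\tfrac12r_u\le r_w .
\]
As $u$ is exposed, this forces $r_w<2r_u$. Thus the leaders of the members of the group are centred in $B(z_u,4r_u)$, at pairwise distances greater than $r_u/2$. So the group has at most $17^d$ members. Since $13\cdot17=221$, the claim is proved.
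\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.balls}]
Colour the covered vertices as in Lemma~\ref{lem.covered}. Give each class in Lemma~\ref{lem.exposed} two new colours, and use both on each of its components with at least two vertices. A maximal clique of $G$ which lies inside a class is a whole component of that class, and so is not monochromatic. We have a clique colouring with at most $2(17^d+31^d+221^d+1)\le2\cdot270^d$ colours.
\end{proof}

Now we consider obstructions. Fix $d\ge2$ and $k$ with $3\le k\le\chi_c^{\max}(\R^d)$, and abbreviate $a_j(k,d)$ to $a_j$. In the next two lemmas $\Omega$ is an axis-parallel cube of side at least $1/\sqrt d$, the set $P\subset\Omega$ is finite, and $\beta=1/(16\sqrt d)$. The first lemma is a variant of an observation used in~\cite{MMP} for large $r$.

\begin{lemma}\label{lem.fat}
Let $K$ be a clique of $G(P)$, let $x\in K^*\cap\Omega$ and let $0<s\le1$. Then $K^*\cap\Omega\cap B(x,s)$ contains a ball of radius $\beta s$.
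\end{lemma}

\begin{proof}
By Jung's theorem, the smallest ball containing $K$ has radius less than $1/\sqrt2$. Its centre $z$ is in the convex hull of $K$, and so in $\Omega$. Hence $B(z,\frac14)\subseteq K^*$. Now $B(z,\frac14)\cap\Omega$ contains a cube of side $1/(4\sqrt d)$ with a corner at $z$, and therefore contains a ball of radius $2\beta$. The set $K^*\cap\Omega$ is convex and has diameter at most $2$. So we may apply to this ball the homothety with centre $x$ and ratio $s/2$.
\end{proof}

If $\chi_c(G(P))\ge k$, then the maximal cliques of $G(P)$ form a $k$-obstruction. We call a $k$-obstruction \emph{minimal} if no proper subfamily is one. The next lemma is the key step: the region of a minimal obstruction has holes everywhere and at every scale.

\begin{lemma}\label{lem.porous}
Let $\cF$ be a minimal $k$-obstruction consisting of maximal cliques of $G(P)$, and let $c=\beta^2/5$. For each $x\in U(\cF)\cap\Omega$ and $0<s\le1$, the set $U(\cF)\cap\Omega\cap B(x,s)$ contains a ball of radius $cs$ which is disjoint from $P$.
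\end{lemma}

\begin{proof}
We first recall a standard property of colour-critical hypergraphs:
\begin{equation}\label{eq.critical}
\text{if $p\in K\in\cF$, then $K\cap K'=\{p\}$ for some $K'\in\cF$.}
\end{equation}
Indeed, colour $V(\cF)$ with $k-1\ge2$ colours so that $K$ is the only monochromatic member of $\cF$, and then change the colour of $p$. Some member $K'$ must become monochromatic. It contains $p$ and has the new colour, so it contains no other point of $K$.

Now choose $K\in\cF$ with $x\in K^*$. By Lemma~\ref{lem.fat} there is a ball
\[ B(y,\beta s)\subseteq K^*\cap\Omega\cap B(x,s). \]
If $B(y,\beta s/2)$ is disjoint from $P$ we are done. Otherwise let $p$ be a point of $P$ in this smaller ball. Since $K$ is maximal, $p\in K$. Take $K'$ as in~\eqref{eq.critical}. By Lemma~\ref{lem.fat} again, $(K')^*\cap B(p,\beta s/2)$ contains a ball $D$ of radius $\beta^2s/2$. We have $D\subseteq B(y,\beta s)\subseteq K^*$, and so
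\[ P\cap D\subseteq P\cap K^*\cap(K')^*=K\cap K'=\{p\}. \]
Finally, $D$ contains two disjoint balls of radius $cs$, and one of them misses $p$.
\end{proof}

A \emph{$\delta$-cell} is a cube $\delta(z+[0,1]^d)$ with $z\in\Z^d$. By the familiar subdivision argument for porous sets, we now obtain a large empty region of bounded complexity.

\begin{proposition}\label{prop.vacant}
For each $\eta>0$ there are constants $R\ge1$ and $\delta>0$ with the following property. Let $\Omega=[0,L]^d$ with $L>2R$, and let $P\subset\Omega$ be a finite set with $\chi_c(G(P))\ge k$. Then there are a point $x_0\in\Omega$ and a set of $\delta$-cells such that
\begin{enumerate}
\item each cell lies in $\Omega$, meets $B(x_0,R)$ and is disjoint from $P$,
\item the cells have total volume at least $a_j-\eta$, where $j$ is the number of facets of $\Omega$ within distance $R$ of $x_0$.
\end{enumerate}
\end{proposition}

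\begin{proof}
Choose $R\ge4$ so large that $\lfloor R/4\rfloor\vol B(0,\beta)\ge\max_{0\le i\le d}a_i$. Let $\cF$ be a minimal $k$-obstruction consisting of maximal cliques of $G(P)$. Write $U=U(\cF)$, fix $x_0\in V(\cF)$, and put
\[ X=U\cap\Omega\cap B(x_0,R). \]
We first show that $\vol(X)\ge a_j$.

Suppose that $U\subseteq B(x_0,R)$. As $L>2R$, no two of the $j$ facets near $x_0$ are opposite. So they bound a congruent copy $H$ of $H_j$, which contains $\Omega$ and agrees with it inside $B(x_0,R)$. Then $V(\cF)\subset H$ and $X=U\cap H$, and hence $\vol(X)\ge a_j$.

Suppose instead that $U\not\subseteq B(x_0,R)$. Then some point of $V(\cF)$ is at distance more than $R-1$ from $x_0$. By minimality the hypergraph $\cF$ is connected, so we can walk from $x_0$ to this point within $V(\cF)$ by steps of length at most $1$. Thus for each integer $i$ with $0\le i<\lfloor R/4\rfloor$ there is $v_i\in V(\cF)$ with $4i\le|v_i-x_0|\le4i+1$. The balls $B(v_i,1)$ are pairwise disjoint and lie in $B(x_0,R)$. By Lemma~\ref{lem.fat}, each contains a ball of radius $\beta$ inside $U\cap\Omega$. The choice of $R$ again gives $\vol(X)\ge a_j$.

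Next fix an integer $M\ge4\sqrt d/c$, with $c$ as in Lemma~\ref{lem.porous}. Call a cell \emph{good} if it lies in $U\cap\Omega$ and is disjoint from $P$. For $t=0,1,\ldots$ let $\cB_t$ be the set of $M^{-t}$-cells which meet $X$ and are not good. Each $M^{-t}$-cell splits into $M^d$ \emph{children}, and each cell in $\cB_{t+1}$ is a child of a cell in $\cB_t$.

We claim that each $Q\in\cB_t$ has a child which is not in $\cB_{t+1}$. Let $s=M^{-t}$, and consider a child containing the centre of $Q$. If it misses $X$, the claim holds. If it contains a point $x\in X$, then $B(x,s/4)\subseteq Q$, since $M\ge4$. By Lemma~\ref{lem.porous}, $Q$ then contains a ball of radius $cs/4$ which lies in $U\cap\Omega$ and is disjoint from $P$. A child containing the centre of this ball has diameter $\sqrt d\,s/M\le cs/4$, and so is good. This proves the claim.

It follows that the cells in $\cB_t$ have total volume at most $(1-M^{-d})^t(2R+2)^d$. Choose $t$ so that this is at most $\eta$, and let $\delta=M^{-t}$. The good $\delta$-cells which meet $X$ have total volume at least $\vol(X)-\eta\ge a_j-\eta$.
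\end{proof}

In the other direction, an obstruction can be made stable under small movements of its points, at almost no cost in volume.

\begin{lemma}\label{lem.stable}
Let $\cF$ be a $k$-obstruction with $V=V(\cF)\subset H_j$, and let $\eta>0$. There are a compact set $Z\subset H_j$ with $\vol(Z)\le\vol(U(\cF)\cap H_j)+\eta$, and disjoint balls $D_x\subset Z$ $(x\in V)$ of equal positive radius, with the following property. If a finite set $P\subset H_j$ has exactly one point in each $D_x$ and no other point in $Z$, then $\chi_c(G(P))\ge k$.
\end{lemma}

\begin{proof}
As $\gamma$ decreases to $0$, the sets
\[ Z_\gamma=H_j\cap\bigcup_{K\in\cF}\ \bigcap_{x\in K}B(x,1+\gamma) \]
decrease to $U(\cF)\cap H_j$. So we may fix $\gamma>0$ such that $Z=Z_\gamma$ satisfies the volume bound.

Contract $V$ very slightly towards an interior point of $H_j$. Each point moves by less than $\gamma$ and ends in the interior of $H_j$. Distances which were at most $1$ become less than $1$, and the others remain greater than $1$. We may therefore put small disjoint balls $D_x\subseteq B(x,\gamma)\cap H_j$ around the new positions, so that for any choice of points $x'\in D_x$ the map $x\mapsto x'$ is an isomorphism of geometric graphs. Note that $D_x\subset Z$.

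Let $P$ be as in the statement, and let $x'$ be its point in $D_x$. Consider $K\in\cF$ and a point $p\in P$ within distance $1$ of $x'$ for every $x\in K$. Then $p\in Z$, so $p=y'$ for some $y\in V$, and the maximality of $K$ gives $y\in K$. Thus $\{x':x\in K\}$ is a maximal clique of $G(P)$ for each $K\in\cF$, and these cliques form a $k$-obstruction.
\end{proof}

We end this section with the planar case. The regular pentagon used in~\cite{MMP} gives $a_0(3,2)<4.634$, and it turns out not to be optimal.

\begin{proposition}\label{prop.plane}
For $3\le k\le\chi_c^{\max}(\R^2)$ we have $\rho(k,2)=a_0(k,2)^{-1/2}$. Also
\[ 0.7047<\frac{\pi-\sqrt3}{2}\le a_0(3,2)\le\frac{5\pi}{3}-\frac{\sqrt3}{2}<4.37 . \]
\end{proposition}

\begin{proof}
Let $\cF$ be a $k$-obstruction with $V(\cF)\subset H_1$. Reflect a point of $U(\cF)\setminus H_1$ in the boundary line of $H_1$. Its distance to each point of $V(\cF)$ does not increase, so its image is in $U(\cF)\cap H_1$. Hence at least half of the area of $U(\cF)$ lies in $H_1$. This gives $a_1(k,2)\ge\frac12a_0(k,2)$, so the maximum defining $\rho(k,2)$ is attained at $j=0$.

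For the lower bound we use two classical facts, see~\cite{MMO}. Every planar set $K$ of diameter at most $1$ lies in a convex body of constant width $1$. Such a body has area at least $(\pi-\sqrt3)/2$, by the Blaschke--Lebesgue theorem. The body has diameter $1$, so it is contained in $K^*$, and the bound follows.

For the upper bound consider, in cyclic order, the five points
\[
(0,0),\quad(\cos\theta,\sin\theta),\quad\Big(\tfrac12,\tfrac{\sqrt3}2+t\Big),\quad\Big(-\tfrac12,\tfrac{\sqrt3}2+t\Big),\quad(-\cos\theta,\sin\theta).
\]
Take $\theta>0$ small, and then $t>0$ small in terms of $\theta$. Consecutive points are at distance at most $1$ and all other distances exceed $1$. So the five edges of the cycle form a $3$-obstruction. By continuity it suffices to bound the area of the union of the five lenses $K^*$ when $\theta=t=0$.

In this limit the cycle is the boundary of a trapezium made of three unit equilateral triangles. Erect a further such triangle outwards on each of the five edges, giving eight triangles in all. The lens of an edge consists of the two triangles on that edge, together with a circular segment of area $\pi/6-\sqrt3/4$ on each of their other four sides. A segment on a side of an inner triangle lies within one of the eight triangles. There remain two segments for each outer triangle. So the area is at most
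\[ 8\cdot\frac{\sqrt3}4+10\Big(\frac\pi6-\frac{\sqrt3}4\Big)=\frac{5\pi}3-\frac{\sqrt3}2. \qedhere \]
\end{proof}

\section{Random results}\label{sec.random}

Here we prove Theorem~\ref{thm.general}, one part at a time, and deduce Theorem~\ref{thm.plane}. Put $\lambda=r^d$ and divide all distances by $r$. Then $G=G(P)$, where $P$ consists of $n$ independent uniform points in $\Omega=[0,L]^d$ and $L^d=n/\lambda$. For any measurable $S\subseteq\Omega$,
\begin{equation}\label{eq.empty}
\Pr(P\cap S=\emptyset)=\Big(1-\frac{\lambda\vol(S)}n\Big)^n\le e^{-\lambda\vol(S)} .
\end{equation}
Implied constants may depend on $d$, $k$ and $\eps$, but not on $n$ or $r$.

\begin{proof}[Proof of Theorem~\ref{thm.general}]
The last sentence of the theorem is contained in Proposition~\ref{prop.plane}.

\smallskip
\emph{Part} (1). The expected number of $m$-vertex trees in $G$ is
\[ O\big(n^m(\lambda/n)^{m-1}\big)=O(n\lambda^{m-1})=o(1). \]
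So whp every component has fewer than $m$ vertices, and then $\chi_c(G)<k$ by the definition of $m$.

\smallskip
\emph{Part} (2). We may assume that $\eps<\rho$. By passing to subsequences, we may also assume that either $\lambda\le1$ for all $n$, or $\lambda\ge1$ for all $n$.

In the first case take $j=0$, and let $\cF$ be a $k$-obstruction with $|V(\cF)|\le m$. Apply Lemma~\ref{lem.stable} with $\eta=1$. In the second case let $j<d$ attain the maximum in the definition of $\rho$, so that $\rho^da_j=1-j/d$. Choose $\cF$ and $\eta$ so that the set $Z$ from Lemma~\ref{lem.stable} satisfies
\begin{equation}\label{eq.choice}
(\rho-\eps)^d\vol(Z)<1-j/d .
\end{equation}
In both cases let $h=|V(\cF)|$.

Since $\lambda=O(\log n)$, we have $L\to\infty$. Translations along the last $d-j$ coordinates preserve $H_j$, and using them we can place $N=\Theta(L^{d-j})$ disjoint copies of $Z$ in $\Omega\subset H_j$. Call a copy \emph{successful} if $P$ has exactly one point in each of its balls $D_x$ and no other point in the copy. By Lemma~\ref{lem.stable}, one successful copy ensures that $\chi_c(G)\ge k$.

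Let $p=\lambda\vol(D_x)/n$ and $z=\lambda\vol(Z)/n$, and write $(n)_h=n(n-1)\cdots(n-h+1)$. Since $nz^2\to0$, a given copy is successful with probability
\[ q=(n)_h\,p^h(1-z)^{n-h}=\Theta\big(\lambda^he^{-\lambda\vol(Z)}\big). \]
Two given copies are both successful with probability
\[ (n)_{2h}\,p^{2h}(1-2z)^{n-2h}\le q^2(1-z)^{-2h}=(1+o(1))q^2 . \]
By Chebyshev's inequality, it is enough to show that $Nq\to\infty$.

In the first case, $Nq=\Theta(n\lambda^{h-1})$, and $n\lambda^{h-1}\ge n\lambda^{m-1}\to\infty$. In the second case $1\le\lambda\le(\rho-\eps)^d\log n$. Hence, for some constant $c'>0$,
\[ Nq\ge c'\,(n/\log n)^{1-j/d}\;n^{-(\rho-\eps)^d\vol(Z)}, \]
and this tends to infinity by~\eqref{eq.choice}.

\smallskip
\emph{Part} (3). Now $\lambda\ge(\rho+\eps)^d\log n$. For each $j=0,\ldots,d$ we have $a_j>0$ and $\rho^da_j\ge1-j/d$. So we can fix $\eta>0$ such that
\begin{equation}\label{eq.eta}
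(\rho+\eps)^d(a_j-\eta)>1-j/d\qquad\text{for }j=0,\ldots,d.
\end{equation}
Take $R$ and $\delta$ from Proposition~\ref{prop.vacant}. We consider three ranges for $L$.

If $L\le1/\sqrt d$ then $G$ is complete, and $\chi_c(G)\le2<k$.

Suppose that $1/\sqrt d<L\le2R$. If $\chi_c(G)\ge k$ then, by Lemma~\ref{lem.porous}, $\Omega$ contains a ball of radius $c$ disjoint from $P$. This ball contains a $(c/\sqrt d)$-cell. There are $O(1)$ such cells in $\Omega$, and by~\eqref{eq.empty} each is disjoint from $P$ with probability $o(1)$.

Finally, suppose that $L>2R$. If $\chi_c(G)\ge k$ then there are $x_0$, $j$ and a set of $\delta$-cells as in Proposition~\ref{prop.vacant}. The points of $\Omega$ within distance $R$ of $j$ facets are covered by $O(L^{d-j})$ unit cubes. Once we know a unit cube containing $x_0$, there are $O(1)$ possibilities for the set of cells. For large $n$ we have $\lambda\ge1$, and so $L^{d-j}\le n^{1-j/d}$. Thus~\eqref{eq.empty} gives
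\[
\Pr(\chi_c(G)\ge k)\le\sum_{j=0}^dO(L^{d-j})\,e^{-\lambda(a_j-\eta)}
\le\sum_{j=0}^dO\big(n^{1-j/d-(\rho+\eps)^d(a_j-\eta)}\big),
\]
which tends to $0$ by~\eqref{eq.eta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.plane}]
The cycle $C_5$ is a geometric graph in the plane with $\chi_c=3$, and every graph on at most four vertices has $\chi_c\le2$ (see~\cite{MMP}). So $m(3,2)=5$. Apply Theorem~\ref{thm.general} with $d=2$, $k=3$ and $\rho=a_0(3,2)^{-1/2}$. In the range of Part (2) of Theorem~\ref{thm.plane}, $G$ has an edge whp, so $\chi_c(G)<3$ means $\chi_c(G)=2$. The numerical bounds on $\rho$ follow from Proposition~\ref{prop.plane}.
\end{proof}

\section{Concluding remarks}\label{sec.concl}

We close with some open questions and one further answer.

\begin{enumerate}
\item We have not determined $\chi_c^{\max}(\R^2)$, and the constant in Theorem~\ref{thm.balls} is surely far too large. Do three colours suffice for every disk graph? Is $\chi_c$ bounded for pseudo-disk graphs, or for intersection graphs of fat convex sets? The proof of Lemma~\ref{lem.covered} relies on a large ball looking locally like a half-space, which fails at a corner.

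\smallskip
\item The colouring in Theorem~\ref{thm.balls} is constructed directly from the centres and radii, without listing the maximal cliques. Removing a largest colour class also shows that, in an $n$-vertex ball graph in $\R^d$, some set of at most $(1-\frac12\,270^{-d})n$ vertices meets every maximal clique.

\smallskip
\item Theorem~\ref{thm.general} reduces the constant in Theorem~\ref{thm.plane} to a deterministic extremal problem, which we have not solved. Is the trapezium in Proposition~\ref{prop.plane} optimal? If so, then $\rho=(5\pi/3-\sqrt3/2)^{-1/2}\approx0.4784$. It would already be interesting to prove that $a_0(3,2)>\pi$. This would say that two colours suffice strictly before the connectivity threshold $\sqrt{(\log n)/\pi}$.

\smallskip
\item It is also asked in~\cite{MMP} whether every graph $G$ has a triangle-free subgraph $H$ with $\chi_c(H)\ge\chi_c(G)$. The answer is no, by two classical theorems.

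Folkman~\cite{Folkman} constructed a $K_4$-free graph $F$ in which every red--blue colouring of the edges has a monochromatic triangle. M\"uller~\cite{Muller} proved the following. Let $k\ge3$, and let $\Phi$ be a non-empty family of partitions of a finite set $A$, each into at most $k$ classes. Then there is a triangle-free graph $T$ with $A\subseteq V(T)$ whose proper $k$-colourings induce on $A$ exactly the partitions in $\Phi$.

Take $k=|V(F)|$, let $A=\{v':v\in V(F)\}$ be a copy of $V(F)$, and take $T$ disjoint from $F$. Let $\Phi$ consist of the partitions in which some class contains the copy of a triangle of $F$. Let $J$ be a triangle-free graph which is edge-minimal subject to $\chi(J)>k$, and let $ab$ be an edge of $J$. Then $J-ab$ is $k$-colourable, and every proper $k$-colouring of it gives $a$ and $b$ the same colour. Form $G$ from $F\cup T$ by adding, for each $v\in V(F)$, a new copy of $J-ab$ with $a$ identified with $v$ and $b$ with $v'$.

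All triangles of $G$ lie in $F$ and are maximal cliques, and every edge outside $F$ is a maximal clique. A clique colouring of $G$ with $k$ colours would therefore be proper on $G-E(F)$, and so would make a triangle of $F$ monochromatic. Hence $\chi_c(G)>k$.

Now let $H$ be a triangle-free subgraph of $G$. By the choice of $F$, some triangle of $F$ has no edge in $H$. Give its three vertices one colour, and give each other vertex of $F$ a colour of its own. This extends to a proper $k$-colouring of $G-E(F)$, which is also proper on $H$. Thus $\chi_c(H)=\chi(H)\le k<\chi_c(G)$.
\end{enumerate}

\end{document}
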